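\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathfrak B}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectral Invariance on Stratified Spaces]{Spectral Invariance of Pseudodifferential Boundary Value Problems on Stratified Spaces of Arbitrary Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L_p$-spectral invariance for an algebra of pseudodifferential boundary value problems on compact stratified spaces of arbitrary depth. With respect to a natural measure, the invertibility, kernel and index of an elliptic problem are the same in all weighted $L_p$-Sobolev and H\"older spaces. This yields $L_p$, Schauder and Green function estimates on polyhedra of any dimension, and it turns resolvent estimates in $L_2$ into maximal regularity in $L_p$. The main step is to show that the Fredholm property is equivalent to an ellipticity condition in which $p$ does not occur.
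\end{abstract}

\maketitle

\section{Introduction}

Following V.~A.~Kondratiev \cite{Ko}, elliptic problems on singular spaces are usually solved first in weighted $L_2$-spaces, whereas nonlinear equations call for $L_p$ or H\"older spaces. For conical points the passage from one to the other is well understood. E.~Schrohe and J.~Seiler \cite{SS} proved that the cone algebra is spectrally invariant in $L_p$, and P.~T.~P.~Lopes and E.~Schrohe \cite{LS} did the same for boundary value problems. For smooth edges there are the $L_p$-estimates of V.~G.~Maz'ya and B.~A.~Plamenevskii \cite{MP78} and the calculi of R.~Mazzeo \cite{Ma} and B.-W.~Schulze \cite{Sch}. Three-dimensional polyhedra are treated in $L_p$ and H\"older spaces in \cite{MP83,MR}; see \cite{FMM} for a recent use of parametrices in depth two. For singularities of arbitrary depth, the general solvability and Fredholm theorems that we know of \cite{MP77,Da,ALMP,BMNZ,CNQ} are Hilbert space results, as is the spectral invariance theorem of R.~Lauter, B.~Monthubert and V.~Nistor \cite{LMN}.

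The main result of this article, Theorem \ref{thm:main}, is spectral invariance in $L_p$ on every compact stratified space with boundary. Let $n$ be the dimension, let $r_j$ be the distance to the singular strata of dimension at most $j$, and form the weighted $L_p$-spaces with the measure
\[
d\mu=\frac{d\mathrm{vol}}{r_0r_1\cdots r_{n-1}}.
\]
We consider an algebra of Boutet de Monvel operators that contains the differential boundary value problems on polyhedra and the iterated edge differential operators. If an element is invertible for one $p\in\,]1,\infty[$, then its inverse belongs to the algebra. It is therefore invertible for all such $p$ and in H\"older spaces, with the same weights, and the kernel of its inverse satisfies pointwise estimates.

Theorem \ref{thm:equiv} is the corresponding statement for the Fredholm property. It also gives a criterion that does not involve $p$. A problem is Fredholm if and only if it is uniformly elliptic in the sense of Shapiro and Lopatinskii, and its model problems on the wedges $\R^q\times C(Z)$ and their transposes have no nontrivial bounded null solutions $e^{iy\eta}v$. Indicial roots may vary along the strata in any way. We apply these results to the Dirichlet problem for strongly elliptic systems on polyhedra in $\R^n$ (Corollary \ref{cor:poly}) and to parabolic problems (Corollary \ref{cor:par}). For earlier work on maximal regularity see \cite{RSS} in the conical case and \cite{Ro} for the Laplacian near an edge.

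Strata of positive dimension bring a difficulty that is absent from \cite{SS,LS}. Near a conical point the Whitney balls form a chain. Near an edge they form a graph of exponential growth, and the remainders of the calculus are almost diagonal matrices in the sense of M.~Frazier and B.~Jawerth \cite{FJ}. By examples of Lemari\'e and Tchamitchian, such matrices are not closed under inversion, see \cite{MC}. Remark \ref{rem:sharp} exhibits a uniformly elliptic differential operator that is Fredholm exactly for $p\ne2$. The property that rules this out is the invariance of the model operators under translations along the strata. We use it in an induction over the strata: an integrable solution of a model problem becomes bounded when it is averaged along the edge, because the higher strata have already been dealt with. This makes the model operators invertible for $p=1$ and $p=\infty$ at once, and kernel estimates follow.

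Several tools are borrowed. Limit operators go back to Favard, see \cite{RRS}. Lemma \ref{lem:exp} is a variant of a theorem of A.~Beurling \cite{Be}. Proposition \ref{prop:decay} uses the conjugation argument of \cite{CT} and is in the spirit of the inversion theorems in \cite{Ja,AT}. The extra variable in Corollary \ref{cor:par} is S.~Agmon's device \cite{Ag}.

Our remainders are described by bounds and not by asymptotic expansions. For conical points we thus recover the independence of $s$ and $p$ from \cite{LS}, but not the discrete asymptotics of the inverse. Problems with additional trace or potential conditions on the singular strata are not considered here.

\section{Almost diagonal operators on stratified spaces}

We write $a\lesssim b$ if $a\le Cb$ with a constant independent of the points, indices and functions involved, and $a\approx b$ if also $b\lesssim a$. The first definition is recursive in $n$.

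\begin{defn}\label{def:strat}
A \emph{stratified space} of dimension $n$ is a locally compact metrizable space $X$ with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}$ such that:

1) $X_\reg=X\setminus X_{n-1}$ is dense and is a smooth $n$-manifold, possibly with boundary, with a Riemannian metric $g$.

2) Near each $x\in X_q\setminus X_{q-1}$, $q<n$, the space is modelled on a \emph{wedge}
\[
Y=\R^q\times C(Z),\qquad g_Y=dy^2+dt^2+t^2g_Z.
\]
Here $Z\neq\emptyset$ is a compact stratified space of dimension $n-q-1$, and $C(Z)$ is $[0,\infty[\,\times Z$ with $\{0\}\times Z$ collapsed to a point. The set $Y_q=\{t=0\}$ is the \emph{spine}, $Y_j=\emptyset$ for $j<q$, and $Y_{q+1+j}=Y_q\cup(\R^q\times C(Z_j))$. We require a filtration preserving homeomorphism $\Phi$ from a neighborhood of the origin onto a neighborhood of $x=\Phi(0)$, which is a diffeomorphism of the regular parts and satisfies
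\[
\dist(\cdot,Y_{n-1})^k\,|\nabla^k(\Phi^*g-g_Y)|\to0\quad\text{at the origin},\qquad k\in\mathbb N_0.
\]
\end{defn}

Distances are infima of lengths of curves that meet the singular set finitely often. On compact spaces we truncate them at $1$. We put $r_j=\dist(\cdot,X_j)$ and $\rho=r_{n-1}$. Products over $j$ always run over those $j\le n-1$ for which $X_j\ne\emptyset$.

\begin{rem}
A wedge is itself a stratified space: if $\Phi$ is a chart of $Z$ at $z$, then $(y',t',\zeta)\mapsto(y+y',t+t',\Phi(\zeta/t))$ is a chart at $(y,t,z)$, $t>0$. Other examples are straight and curvilinear polyhedra, with $X_j$ the union of the faces of dimension at most $\min\{j,n-2\}$, and the spaces with iterated conic metrics of \cite{ALMP}.
\end{rem}

\subsection{The geometry at small scales}

A \emph{blow-up} of $X$ consists of a wedge $Y$, numbers $s_\nu\to0$, and filtration preserving open embeddings $\Phi_\nu$ into $X$ of balls about $0\in Y$ whose radii tend to infinity. The $\Phi_\nu$ are required to be diffeomorphisms on the regular parts, with
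\[
\rho^k|\nabla^k(s_\nu^{-2}\Phi_\nu^*g-g_Y)|\to0\quad\text{uniformly on bounded subsets of }Y,\qquad k\in\mathbb N_0 .
\]
We then call $Y$ a \emph{tangent wedge}. Since $\Phi_\nu$ multiplies lengths by $(1+o(1))s_\nu$, we have on bounded sets
\begin{equation}\label{eq:rj}
r_j\circ\Phi_\nu=(1+o(1))\cdot\begin{cases}s_\nu r_j,&j\ge q,\\ r_j(\Phi_\nu(0)),&j<q,\end{cases}
\end{equation}
and $r_j(\Phi_\nu(0))/s_\nu\to\infty$ for $j<q$.

\begin{lem}\label{lem:blow}
Let $x_\nu$ converge in $X$, $s_\nu\to0$ and $\rho(x_\nu)=O(s_\nu)$. Along a subsequence there is a blow-up $(Y,s_\nu,\Phi_\nu)$ such that $\Phi_\nu^{-1}(x_\nu)$ converges.
\end{lem}

\begin{proof}
The limit of $x_\nu$ lies in some $X_q\setminus X_{q-1}$, and we use downward induction on $q$. By Definition \ref{def:strat} we may assume that $X$ is a wedge and $x_\nu=(y_\nu,t_\nu,z_\nu)$. If $t_\nu/s_\nu$ is bounded, which is always so for $q=n-1$, let $\Phi_\nu$ be the dilation by $s_\nu$ followed by the translation by $y_\nu$. Otherwise we may assume $s_\nu/t_\nu\to0$. A translation and a dilation replace $x_\nu$ by $(0,1,z_\nu)$ and $s_\nu$ by $s_\nu/t_\nu$. A subsequence of these points converges to a singular point outside the spine, and the induction hypothesis applies.
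\end{proof}

From now on $X$ is compact and $X_{n-1}\ne\emptyset$. On $X$ and on its tangent wedges we define, for regular points $x,x'$,
\begin{gather*}
d\mu=\frac{d\mathrm{vol}}{\prod_jr_j},\qquad V(x,r)=\frac{r^n}{\prod_j(r+r_j(x))},\qquad R(x,x')=\rho(x)+\rho(x')+\dist(x,x'),\\
\theta(x,x')=\frac{\rho(x)\rho(x')}{R(x,x')^2},\qquad \omega_\eps(x,x')=\frac{\theta(x,x')^\eps}{V(x,R(x,x'))}.
\end{gather*}
The function $V$ is increasing and doubling in $r$, and $V(x,r)\approx V(x',r)$ if $\dist(x,x')\lesssim r$. Hence $\omega_\eps(x,x')\approx\omega_\eps(x',x)$. The function $R$ satisfies the triangle inequality, and the sets $\{\theta(x,\cdot)\ge c\}$, $c>0$, are compact subsets of the regular part. From $1+R(x,x')/\rho(x')\le\theta(x,x')^{-1}$ we obtain
\begin{equation}\label{eq:theta}
\frac{R(x,x')}{\rho(x')},\ \frac{r_j(x)}{r_j(x')},\ \frac{R(z,x)}{R(z,x')}\ \le\ \theta(x,x')^{-1},\qquad \frac{\theta(z,x)}{\theta(z,x')}\le\theta(x,x')^{-3}.
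\end{equation}
On a fixed wedge, $r_q=t$ and $r_{q+1+j}\approx t\,r_j^Z$, where $r_j^Z=1$ if $Z_j=\emptyset$. Therefore
\begin{equation}\label{eq:muY}
d\mu\approx dy\,\frac{dt}t\,d\mu_Z,\qquad \rho\approx t\rho_Z .
\end{equation}

\begin{lem}\label{lem:kernel}
Let $0<\delta<\eps$. On $X$, and uniformly on all tangent wedges:
\begin{enumerate}\renewcommand{\labelenumi}{\arabic{enumi})}
\item $\int_{B(x,r)}(\rho/r)^\eps d\mu\lesssim V(x,r)$ for $r\ge\rho(x)$.
\item $\int\omega_\eps(x,z)\,d\mu(z)\lesssim1$.
\item $\int\omega_\eps(x,z)\,\omega_\delta(z,x')\,d\mu(z)\lesssim\omega_\delta(x,x')$.
\end{enumerate}
\end{lem}

\begin{proof}
1) By induction on the dimension, $\int_Z\rho_Z^\eps d\mu_Z<\infty$ for every link $Z$. By \eqref{eq:muY}, $\rho^\eps$ is then integrable over bounded subsets of any wedge, and hence over $X$. This settles the case where $r$ is bounded below. Suppose the estimate fails on $X$ along centers $x_\nu$ and radii $s_\nu\to0$, and apply Lemma \ref{lem:blow}. The balls $B(x_\nu,s_\nu)$ lie in the images of one bounded subset of $Y$, on which $\Phi_\nu^*\mu\approx V(x_\nu,s_\nu)\mu_Y$ and $\rho\circ\Phi_\nu\approx s_\nu\rho_Y$ by \eqref{eq:rj}. So the estimate does hold along a subsequence, a contradiction. By \eqref{eq:rj} and Fatou's lemma it passes to all tangent wedges with the same constant.

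2) By 1), the set where $R(x,z)\approx2^l\rho(x)$, $l\ge0$, contributes $O(2^{-l\eps})$.

3) Write $R=R(x,x')$, $R_1=R(x,z)$ and $R_2=R(z,x')$. If $R_1\le R/2$, then $R_2\approx R$ and $\omega_\delta(z,x')\lesssim\theta(x,z)^{-\delta}\omega_\delta(x,x')$, so we can apply 2) with exponent $\eps-\delta$. If $R_2\le R/2$, then $\omega_\eps(x,z)\approx(\rho(x)\rho(z)/R^2)^\eps/V(x,R)$. A dyadic decomposition in $R_2$ and 1) give
\[
\int_{R_2\le R/2}\rho(z)^\eps\omega_\delta(z,x')\,d\mu(z)\lesssim R^{\eps-\delta}\rho(x')^\delta,
\]
which suffices. In the remaining region $R_1\approx R_2\approx2^lR$ for some $l\ge0$. Using $\omega_\eps\le\omega_\delta$ and 1), we bound the $l$-th piece by $C2^{-2l\delta}\omega_\delta(x,x')$.
\end{proof}

By Lemma \ref{lem:blow}, the balls $B(x,\rho(x)/2)$ with the metrics $\rho(x)^{-2}g$ have uniformly bounded geometry. We fix a small $c_0>0$ and a Whitney cover by balls $B_i=B(x_i,c_0\rho_i)$, $\rho_i=\rho(x_i)$, such that the balls $20B_i$ have bounded overlap. Each $20B_i$ lies in a \emph{rescaled chart} with values in $\R^n$ or $\overline{\R^n_+}$, in which $\rho_i^{-2}g$ and its inverse are bounded in $C^\infty$ uniformly in $i$. Let $(\varphi_i)$ be a subordinate partition of unity that is bounded in $C^\infty$ in these charts. We do the same on each tangent wedge, with the same constants.

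Put $\mu_i=\mu(B_i)\approx V(x_i,\rho_i)$, and write $R_{ik}$, $\theta_{ik}$, $\omega_\eps(i,k)$ for the values at $(x_i,x_k)$. The norm of $\ell_p$ with the masses $\mu_i$ is denoted by $\|\cdot\|_p$. For nonnegative sequences let
\[
(\Omega_\eps a)_i=\sum_k\omega_\eps(i,k)\,\mu_k\,a_k .
\]
Then $a\lesssim\Omega_\eps a$. By Lemma \ref{lem:kernel}, $\Omega_\eps$ is bounded on $\ell_p$ for $1\le p\le\infty$, and
\begin{equation}\label{eq:Omega}
\Omega_\eps\Omega_\delta a+\Omega_\delta\Omega_\eps a\lesssim\Omega_\delta a,\qquad0<\delta<\eps .
\end{equation}
Moreover $(\Omega_\delta a)_l\le C(\Omega_\delta a)_i$, where $C$ depends only on a lower bound for $\theta_{il}$.

\subsection{Classes of distributions and operators}

A \emph{weight} is a function $w=\prod_jr_j^{\gamma_j}$, $\gamma_j\in\R$. All functions may be vector valued. On the boundary, the number of components is bounded and locally constant.

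\begin{defn}
A \emph{Sobolev system} $E$ is a finite direct sum of local Sobolev spaces $H^s(X_\reg)$ of extendible distributions, $\dot H^s(X_\reg)$ of supported distributions, and $H^s(\partial X_\reg)$. Each summand has its own $s\in\R$ and its own weight $w$. We write $E_\loc$ for this space and $E_c$ for its elements with compact support in $X_\reg$. For $u$ in one summand let
\[
|u|_i=w(x_i)^{-1}\|\varphi_iu\|_{H^s},
\]
the norm being taken in the $i$-th rescaled chart. For general $u$ we add over the summands. We let $|u|=(|u|_i)_i$ and define $E^p$, $1\le p\le\infty$, by the norm $\|u\|_p=\|\,|u|\,\|_p$. The elements of $E^\infty$ are called \emph{bounded}. The system $E[\kappa]$ is obtained by adding $\kappa$ to every $s$.
\end{defn}

The dual system $E^t$ is obtained by exchanging $H$ and $\dot H$, changing the sign of $s$, and replacing $w$ by $(w\prod r_j)^{-1}$ in the interior and by $\rho(w\prod r_j)^{-1}$ on the boundary. The Riemannian pairing then identifies the dual of $E^p$, $p<\infty$, with $(E^t)^{p'}$. A system on $X$ induces one on each tangent wedge, with the weights $\prod_{j\ge q}r_j^{\gamma_j}$. Changing the Whitney cover changes the norms only by constants. In particular the translations $\tau_bu=u(y+b,\cdot)$, $b\in\R^q$, are uniformly bounded on $E^p$.

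\begin{defn}
A linear map $A:E_c\to F_\loc$ is \emph{almost diagonal}, $A\in\W(E,F)$, if for some \emph{exponent} $\eps>0$ and some constant $C$
\[
|A(\varphi_ku)|_i\le C\,\omega_\eps(i,k)\,\mu_k\,|u|_k\qquad\text{for all }i,k,u.
\]
\end{defn}

We set $Au=\sum_kA(\varphi_ku)$ whenever $\Omega_\eps|u|$ is finite. Then $|Au|\lesssim\Omega_\eps|u|$, so $A:E^p\to F^p$ is bounded for all $p$. The class $\W$ is closed under transposition and, by \eqref{eq:Omega}, under composition. We have $B(Au)=(BA)u$ if $\Omega_\delta|u|$ is finite for some $\delta$ smaller than the exponents of $A$ and $B$.

For a nonnegative sequence $h$ put $\tilde h=\sum_kh_k\varphi_k$. Since $\sum_k\varphi_k=1$,
\begin{equation}\label{eq:comm}
|A(\tilde hu)-h_iAu|_i\lesssim e_i:=\sum_k\omega_\eps(i,k)\,\mu_k\,|h_k-h_i|\,|u|_k .
\end{equation}
This also holds with the identity in place of $A$. Consequently,
\begin{equation}\label{eq:cut}
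\|\tilde hu\|_p\lesssim\|A(\tilde hu)\|_p\quad\text{implies}\quad\|h|u|\|_p\lesssim\|h|Au|\|_p+\|e\|_p .
\end{equation}
We shall use that, for $0<a\le\eps/12$,
\begin{equation}\label{eq:slow}
h_k/h_l\le\theta_{kl}^{-3a}\ \text{ for all }k,l\quad\text{implies}\quad|h_k-h_l|\lesssim a\,\theta_{kl}^{-\eps/2}h_k .
\end{equation}

Given a blow-up, we transport distributions to $Y$ by $u\mapsto c_\nu^{-1}\Phi_\nu^*u$. In each summand, $c_\nu=\prod_{j<q}r_j(\Phi_\nu(0))^{\gamma_j}\prod_{j\ge q}s_\nu^{\gamma_j}$. By \eqref{eq:rj}, this preserves local norms up to constants.

\begin{defn}\label{def:adm}
A \emph{limit operator} $\hat A$ of $A\in\W(E,F)$ is a limit of the operators transported along a blow-up, in the weak operator topology on compact subsets of $Y_\reg$. We call $A$ \emph{admissible} if, for some $\kappa>0$:

a) $A$ also belongs to $\W(E[\kappa],F[\kappa])$ and to $\W(E[-\kappa],F[-\kappa])$.

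b) There is a $Q\in\W(F,E)$ such that $1-QA\in\W(E,E[\kappa])$ and $1-AQ\in\W(F[-\kappa],F)$.

c) Every limit operator of $A$ commutes with the translations $\tau_b$.
\end{defn}

If $A$ is admissible, so is $A^t$, and its limit operators are the transposes of those of $A$. For the rest of this section $A$ is admissible, and $\eps$ is a common exponent for the operators in a) and b).

\begin{rem}\label{rem:limits}
1) By weak compactness, every blow-up has a subsequence along which $A$ and $Q$ converge. By a) and Rellich's theorem, $A$ and $A^t$ converge strongly on compact sets, and $A$ converges there in the norm of operators from $E[\kappa]$ to $F$. Since $\omega_\eps=\theta^{\eps-\delta}\omega_\delta$, the contributions from outside large compact sets are uniformly small. Hence $QA$ and $AQ$ converge to $\hat Q\hat A$ and $\hat A\hat Q$. All limit operators therefore satisfy a) and b), with exponent $\eps$ and uniform constants.

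2) Limits of limit operators are limit operators. Indeed, let $A_\nu$ be limit operators on wedges $Y_\nu$, and let $a_\nu\in Y_\nu$ be regular points. Rescale so that $\rho(a_\nu)=1$. From the blow-up defining $A_\nu$ choose a map that approximates the metric on $B(a_\nu,\nu)$, with $\nu$ derivatives, and the operator on $\{\theta(a_\nu,\cdot)\ge1/\nu\}$ to within $1/\nu$. Apply Lemma \ref{lem:blow} to the images of the $a_\nu$ in $X$. Along a subsequence we obtain embeddings into $Y_\nu$ of growing balls of a tangent wedge $Y$. Under these, $a_\nu$ converges to a regular point and $A_\nu$ converges to a limit operator $\hat A$ of $A$. We say that $A_\nu\to\hat A$ \emph{along} $a_\nu$. The embeddings preserve the filtrations. Thus, if $r_q(a_\nu)/\rho(a_\nu)\to\infty$, the spine of $Y$ has dimension greater than $q$.

3) By the same diagonal argument, the limit operators on a fixed wedge form a sequentially compact set. It is invariant under transport by dilations.
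\end{rem}

\begin{lem}\label{lem:compact}
Let each $A_\nu$ be $A$ or a limit operator, let $A_\nu\to\hat A$ along $x_{i_\nu}$, and let $0<\delta<\eps$. Suppose that
\[
|u_\nu|_{i_\nu}\ge\tfrac12,\qquad(\Omega_\delta|u_\nu|)_{i_\nu}=O(1),\qquad(\Omega_\delta|A_\nu u_\nu|)_{i_\nu}\to0 .
\]
Then a subsequence of the transported $u_\nu$ converges in $E_\loc$ to some $u\ne0$ with $\Omega_\delta|u|$ finite and $\hat Au=0$. If $\|u_\nu\|_\infty=O(1)$, then $u$ is bounded.
\end{lem}

\begin{proof}
Write $u_\nu=Q_\nu A_\nu u_\nu+(1-Q_\nu A_\nu)u_\nu$ with $Q_\nu$ as in b). On each compact set the first term tends to zero in $E$ and the second is bounded in $E[\kappa]$. So a subsequence converges in $E_\loc$, and the limit $u$ is not zero. The bounds pass to $u$ by Fatou's lemma. On a fixed compact set, the part of $u_\nu$ in $\{\theta(x_{i_\nu},\cdot)<\beta\}$ contributes $O(\beta^{\eps-\delta})$ to $A_\nu u_\nu$, uniformly in $\nu$, and the same holds for $u$ and $\hat A$. Letting first $\nu\to\infty$ and then $\beta\to0$ gives $\hat Au=0$.
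\end{proof}

\subsection{The equivalence between the Liouville and the Fredholm property}

A distribution $u$ on a wedge is \emph{exponential} if $\tau_bu=e^{ib\eta}u$ for some $\eta\in\R^q$ and all $b\in\R^q$.

\begin{thm}\label{thm:abstract}
For admissible $A\in\W(E,F)$ the following are equivalent:
\begin{enumerate}\renewcommand{\labelenumi}{\roman{enumi})}
\item $A:E^p\to F^p$ is Fredholm for some $p\in[1,\infty]$.
\item No limit operator of $A$ or $A^t$ has a nonzero bounded exponential null solution.
\item All limit operators of $A$ have inverses in $\W(F,E)$, with a common exponent.
\item There is a $G\in\W(F,E)$ such that $GA=1-\Pi_0$ and $AG=1-\Pi_1$, where
\[
\Pi_0=\sum_k\langle\cdot,\alpha_k\rangle u_k,\qquad\Pi_1=\sum_l\langle\cdot,v_l\rangle\beta_l
\]
are projections of finite rank. Here $Au_k=0$, $A^tv_l=0$, $|u_k|+|v_l|\lesssim\rho^\delta$ for some $\delta>0$, and $\alpha_k$, $\beta_l$ are smooth with compact support.
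\end{enumerate}
\end{thm}

As $\rho^\delta\in\ell_1\cap\ell_\infty$, condition iv) implies i) for every $p$. We begin with the passage from i) to ii).

\begin{lem}\label{lem:nec}
If $A:E^p\to F^p$ is Fredholm, then no limit operator $\hat A$ has a nonzero bounded exponential null solution.
\end{lem}

\begin{proof}
There is a $c>0$ such that $\|v\|_p\lesssim\|Av\|_p$ for all $v\in E_c$ supported in $\{\rho<c\}$. Otherwise there would be unit vectors $v_\nu$, supported in $\{\rho<1/\nu\}$, with $Av_\nu\to0$, and these have no convergent subsequence. By Remark \ref{rem:limits}.1), it follows that $\|v\|_p\lesssim\|\hat Av\|_p$ for all $v\in E_c$ on the wedge. For $p<\infty$ this extends to $E^p$ by density. Now let $u$ be bounded and exponential with $\hat Au=0$.

If $p=\infty$, fix $i$ and apply \eqref{eq:cut} to the finitely supported sequence $h_k=(\theta_{ik}^a-\beta)_+$, $\beta>0$. By \eqref{eq:theta} and \eqref{eq:slow}, $\|e\|_\infty\lesssim a\|u\|_\infty$. Letting $\beta\to0$ and then $a\to0$ we get $|u|_i=0$.

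Let $p<\infty$ and suppose $u\ne0$. Put $\psi=|\log t|+|\log\rho|$. By \eqref{eq:muY}, $e^{-a\psi}\lesssim e^{-a|\log t|/2}\rho_Z^{a/2}$, which is integrable for $\frac{dt}t\,d\mu_Z$. For large $L$ let
\[
\chi_k=\min\{1,(2-\dist(x_k,0)/L)_+\},\qquad h_k=\chi_ke^{-a\psi_k},\qquad\psi_k=\psi(x_k).
\]
By \eqref{eq:theta} and \eqref{eq:slow},
\[
|h_k-h_i|\lesssim\theta_{ik}^{-\eps/2}\big(ah_k+\min\{e^{-a\psi_i},e^{-a\psi_k}\}|\chi_k-\chi_i|\big).
\]
We fix $a$ so small that the first term can be absorbed in \eqref{eq:cut}. As $u$ is bounded, H\"older's inequality gives
\[
\|h|u|\|_p^p\lesssim\sum_{i,k}\omega_{\eps/2}(i,k)\,\mu_i\mu_k\min\{e^{-a\psi_i},e^{-a\psi_k}\}|\chi_k-\chi_i| .
\]
By symmetry it suffices to sum over $\dist(x_k,0)\le2L$. We have $|\chi_k-\chi_i|\le\min\{1,R_{ik}/L\}\le(\rho_k/L)^{\eps/4}\theta_{ik}^{-\eps/4}$. Summing over $i$ and using \eqref{eq:muY}, we find
\[
\|h|u|\|_p^p\lesssim L^q\int_{C(Z)}e^{-a\psi}\min\{1,t/L\}^{\eps/4}\,\frac{dt}t\,d\mu_Z=o(L^q),\qquad L\to\infty .
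\]
On the other hand, $u$ has the same norm on all translates of a ball on which it does not vanish. Hence $\|h|u|\|_p^p\ge c'L^q$ for large $L$ and some $c'>0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:exp}
If some limit operator of $A$ has a nonzero bounded null solution, then some limit operator has a nonzero bounded exponential null solution.
\end{lem}

\begin{proof}
Among the limit operators with a bounded null solution $u\ne0$, choose $\hat A$ such that the dimension $q$ of the spine is maximal. Suppose that all the bounded functions $b\mapsto\langle\tau_bu,v\rangle$, $v\in E^t_c$, have Fourier transforms supported in $\{0\}$. Then they are constant, and $u$ is exponential with $\eta=0$.

Otherwise one of these supports contains a point $\eta\ne0$. Then there are $\phi_\nu\in\mathcal S(\R^q)$ with $\operatorname{supp}\hat\phi_\nu\subset B(\eta,1/\nu)$ such that the convolutions $u_\nu=\phi_\nu*u$ in the variable $y$ satisfy $\|u_\nu\|_\infty=1$. By c), $\hat Au_\nu=0$. Bernstein's inequality, applied to $b\mapsto e^{-ib\eta}\langle\tau_bu_\nu,v\rangle$, shows that
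\[
\|\tau_bu_\nu-e^{ib\eta}u_\nu\|_\infty\lesssim|b|/\nu .
\]
Choose $x_{i_\nu}=(y_\nu,t_\nu,z_\nu)$ with $|u_\nu|_{i_\nu}\ge1/2$. The quotients $t_\nu/\rho_{i_\nu}$ are bounded, since otherwise Remark \ref{rem:limits}.2) and Lemma \ref{lem:compact} would contradict the maximality of $q$. We translate by $y_\nu$ and dilate by $t_\nu$. The base points $(0,1,z_\nu)$ then stay in a compact subset of $Y_\reg$, and the transported solutions satisfy
\begin{equation}\label{eq:bern}
\|\tau_bu_\nu-e^{it_\nu b\eta}u_\nu\|_\infty\lesssim t_\nu|b|/\nu .
\end{equation}
By Remark \ref{rem:limits}.3) and Lemma \ref{lem:compact}, a subsequence converges in $E_\loc$ to a bounded null solution $u_\infty\neq0$ of a limit operator on $Y$. If $t_\nu\to\infty$ along a further subsequence, then \eqref{eq:bern} with $b=\pi\eta/(t_\nu|\eta|^2)\to0$ gives $2u_\infty=0$. So we may assume $t_\nu\to t_\infty<\infty$, and \eqref{eq:bern} shows that $u_\infty$ is exponential with frequency $t_\infty\eta$.
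\end{proof}

\subsection{Proof of the invertibility of the limit operators}

We first show that compatible inverses for $p=1$ and $p=\infty$ are almost diagonal.

\begin{prop}\label{prop:decay}
Let $B\in\W(E,F)$ be an operator on a tangent wedge, with exponent $\eps$ and constant $C_0$. Suppose that $\|u\|_p\le C_1\|Bu\|_p$ for all $u\in E^p$, $p=1,\infty$, and that $Bu=f$ has a solution in $E^1\cap E^\infty$ for every $f\in F_c$. Then $B$ has an inverse in $\W(F,E)$. Its exponent depends on $B$ and on the wedge only through $\eps$, $C_0$ and $C_1$.
\end{prop}

\begin{proof}
In a {\bf first step} we introduce weights. Apply \eqref{eq:cut} to $h_l=\max\{\theta_{il},\beta\}^{\pm a}$, with $i$ fixed and $\beta>0$. By \eqref{eq:theta} and \eqref{eq:slow}, $\|e\|_p\lesssim a\|h|u|\|_p$. This term can be absorbed if $a=2\delta\le\eps/12$ is small enough in terms of $\eps$, $C_0$ and $C_1$. Letting $\beta\to0$ we obtain, for all $i$ and $k$,
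\begin{align}
|u|_i&\lesssim\sup_l\theta_{il}^{2\delta}|Bu|_l,&&u\in E^\infty,\label{eq:winf}\\
\sum_l\theta_{lk}^{-2\delta}\mu_l|u|_l&\lesssim\sum_l\theta_{lk}^{-2\delta}\mu_l|Bu|_l,&&u\in E^1.\label{eq:wone}
\end{align}
Now fix $k$ and $f$ with $|f|_k\le1$, and let $u\in E^1\cap E^\infty$ solve $Bu=\varphi_kf$. For $\beta>0$ put
\[
W_i=\omega_\delta(i,k)\mu_k+\beta,\qquad M=\sup_i|u|_i/W_i<\infty .
\]
We have to bound $M$ independently of $k$, $f$ and $\beta$. Let $L$ be a large number, fix $i$, and write $R=R_{ik}$.

In a {\bf second step} we treat the case $R\le L\rho_i$. Then $V(x_i,R)\lesssim L^n\mu_i$, and \eqref{eq:wone} gives $|u|_i\lesssim\theta_{ik}^{2\delta}\mu_k/\mu_i\lesssim L^nW_i$.

In a {\bf third step} let $R>L\rho_i$ and $h_l=\min\{1,(2-8R_{il}/R)_+\}$. Then $\tilde h=1$ on $B_i$, and $h_l=0$ if $B_l$ meets $B_k$. By \eqref{eq:comm},
\[
|B(\tilde hu)|_l\lesssim M\sum_{l'}\omega_\eps(l,l')\,\mu_{l'}\,|h_{l'}-h_l|\,W_{l'} .
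\]
If $R_{il}\le R/2$, then $R_{lk}\approx R$, and so
\begin{equation}\label{eq:Wl}
W_l\lesssim\max\{1,\rho_l/\rho_i\}^\delta W_i .
\end{equation}
For these $l$ we use $|h_{l'}-h_l|\lesssim(R_{ll'}/R)^\delta\le(\rho_l/R)^\delta\theta_{ll'}^{-\delta}$. Lemma \ref{lem:kernel} gives $\Omega_{\eps-\delta}W\lesssim W$, and $\rho_l/\rho_i\le\theta_{il}^{-1}$. Hence
\[
|B(\tilde hu)|_l\lesssim M(\rho_l/R)^\delta W_l\lesssim M\theta_{il}^{-2\delta}(\rho_i/R)^\delta W_i .
\]
If $R_{il}>R/2$, then $h_l=0$, and only indices with $R_{il'}<R/4$ contribute. Applying \eqref{eq:Wl} to $l'$ we get $|B(\tilde hu)|_l\lesssim M(R/\rho_i)^\delta W_i$. Since now $\theta_{il}\le2\rho_i/R$, the last displayed bound holds again. Thus \eqref{eq:winf}, applied to $\tilde hu$, yields $|u|_i\lesssim ML^{-\delta}W_i$.

Altogether $M\le CL^n+CL^{-\delta}M$ with $C$ independent of $L$. We choose $L$ large and let $\beta\to0$. This shows that the solution operator $G:F_c\to E^1$ is almost diagonal with exponent $\delta$. We have $BG=1$ on $F^1$ by density, and $GB=1$ because $B$ is injective on $E^1$.
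\end{proof}

The next lemma controls a solution near the higher strata by its values away from them.

\begin{lem}\label{lem:mean}
Let $B$ be a limit operator on a wedge with $q$-dimensional spine and $t=r_q$, or let $B=A$, $q=-1$ and $t=1$. Suppose that all limit operators of $A$ on wedges with spine of dimension greater than $q$ have inverses in $\W$ with exponent $\delta_0$. Let $0<2\delta<\min\{\eps,\delta_0\}$. Then there are $c,C>0$ such that
\[
|u|\le C\,\Omega_\delta\big(|Bu|+1_{\{\rho\ge ct\}}|u|\big)
\]
for all $u$ for which $\Omega_\delta|u|$ is finite.
\end{lem}

\begin{proof}
We claim that for every $\beta>0$ there are $c,C'>0$ with
\[
|u|_i\le\beta(\Omega_{2\delta}|u|)_i+C'(\Omega_{2\delta}|Bu|)_i\qquad\text{whenever }\rho_i<c\,t(x_i).
\]
If not, there are $u_\nu$ and $i_\nu$ with $t(x_{i_\nu})/\rho_{i_\nu}\to\infty$, $|u_\nu|_{i_\nu}=1$, $(\Omega_{2\delta}|u_\nu|)_{i_\nu}\le1/\beta$ and $(\Omega_{2\delta}|Bu_\nu|)_{i_\nu}\to0$. Along a subsequence, $B$ converges to a limit operator $\hat A$ whose spine has dimension greater than $q$. Lemma \ref{lem:compact} gives $u\ne0$ with $\hat Au=0$ and $\Omega_{2\delta}|u|$ finite. But $2\delta$ is smaller than the exponents of $\hat A$ and $\hat A^{-1}$, so $u=\hat A^{-1}(\hat Au)=0$. This proves the claim.

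It follows that $|u|\le\beta\Omega_{2\delta}|u|+C'\Omega_{2\delta}|Bu|+1_{\{\rho\ge ct\}}|u|$ at all indices. We apply $\Omega_\delta$ and use \eqref{eq:Omega}. For small $\beta$ the first term on the right can be absorbed, since $\Omega_\delta|u|$ is finite. Finally, $|u|\lesssim\Omega_\delta|u|$.
\end{proof}

\begin{prop}\label{prop:models}
Condition {\rm ii)} of Theorem \ref{thm:abstract} implies condition {\rm iii)}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:exp}, no limit operator of $A$ or $A^t$ has a nonzero bounded null solution. Hence, uniformly over all limit operators,
\begin{equation}\label{eq:apriori}
\|u\|_\infty\lesssim\|\hat Au\|_\infty,\quad u\in E^\infty,\qquad\|v\|_\infty\lesssim\|\hat A^tv\|_\infty,\quad v\in(F^t)^\infty .
\end{equation}
Indeed, if $\|u_\nu\|_\infty=1$ and $\|A_\nu u_\nu\|_\infty\to0$ for limit operators $A_\nu$, we choose $i_\nu$ with $|u_\nu|_{i_\nu}\ge1/2$ and obtain such a null solution from Lemma \ref{lem:compact}. By duality, the second estimate shows that $\hat A:E^1\to F^1$ is surjective, and that $\hat Au=f$ has a solution with $\|u\|_1\lesssim\|f\|_1$. Let $\delta_0$ be the exponent that Proposition \ref{prop:decay} provides for these uniform constants.

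We show by downward induction on $q$ that every limit operator $\hat A$ with $q$-dimensional spine has an inverse with exponent $\delta_0$. The induction hypothesis, which is empty for $q=n-1$, makes Lemma \ref{lem:mean} available for $\hat A$. It suffices to prove that
\begin{equation}\label{eq:key}
u\in E^1\text{ and }\hat Au\in F^\infty\quad\text{imply}\quad u\in E^\infty .
\end{equation}
For then $\hat A$ is injective on $E^1$, so that $\|u\|_1\lesssim\|\hat Au\|_1$ with the uniform constant above, and all hypotheses of Proposition \ref{prop:decay} hold.

Let $u$ be as in \eqref{eq:key} and $\phi\in C_c^\infty(\R^q)$. Then $\phi*u\in E^1$, and $\hat A(\phi*u)=\phi*\hat Au$ is bounded. For $q=0$ we read $\phi*u=u$. Let $c$ be as in Lemma \ref{lem:mean} and $\rho_i\ge c\,t(x_i)$. The set of $b$ for which $B_i+b$ meets a given ball $B_l$ has measure $O(\rho_l^q)$. If it is not empty, then $r_j(x_l)\approx\rho_l$ for all $j\ge q$, and so $\mu_l\approx\rho_l^q$, with constants depending on $c$. Therefore
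\[
|\phi*u|_i\le\|\phi\|_{L_\infty}\int|\tau_bu|_i\,db\le C_c\|\phi\|_{L_\infty}\|u\|_1 .
\]
Lemma \ref{lem:mean} now shows that $\phi*u$ is bounded. We may thus apply \eqref{eq:apriori} and get
\[
\|\phi*u\|_\infty\lesssim\|\phi*\hat Au\|_\infty\lesssim\|\phi\|_{L_1}\|\hat Au\|_\infty .
\]
If $\phi$ runs through an approximate identity, $\phi*u\to u$ in $E^1$, and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:abstract})]
If i) holds, then $A^t$ is Fredholm for the conjugate exponent, and ii) follows from Lemma \ref{lem:nec} applied to $A$ and $A^t$. By Proposition \ref{prop:models}, it remains to deduce iv) from iii).

We apply Lemma \ref{lem:mean} on $X$. The set $I=\{i:\rho_i\ge c\}$ is finite, and $\omega_\delta(i,k)\lesssim\rho_i^\delta$ for $k$ in any fixed finite set. Hence
\begin{equation}\label{eq:global}
|u|\lesssim\Omega_\delta|Au|+\rho^\delta\max_{i\in I}|u|_i,\qquad u\in E^2,
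\end{equation}
and the same holds for $A^t$. By b), $\max_I|u|\lesssim\|Au\|_2+\max_I|(1-QA)u|$, and the last term is a compact seminorm. So $A$ and $A^t$ have closed range and finite dimensional kernel for $p=2$. By \eqref{eq:global}, the elements of both kernels are $O(\rho^\delta)$. Choose bases $(u_k)$ and $(v_l)$ of the kernels, and biorthogonal families $(\alpha_k)$ and $(\beta_l)$ of smooth functions with compact support. They define $\Pi_0$ and $\Pi_1$. The range of $A$ is $\ker\Pi_1$, and
\[
G=(A|_{\ker\Pi_0})^{-1}(1-\Pi_1):F^2\to E^2
\]
satisfies the two identities in iv).

If $v\in E^t_c$ is supported in a fixed compact set, so is $A^tG^tv=v-\Pi_0^tv$. The estimate \eqref{eq:global} for $A^t$ gives $|G^tv|\lesssim\rho^\delta\|v\|_2$. By duality, for $f\in F_c$,
\[
\max_I|Gf|\lesssim N(f):=\sum_k\rho_k^\delta\mu_k|f|_k .
\]
Moreover $\Pi_1f$ is supported in a fixed compact set and is $O(N(f))$. Applying \eqref{eq:global} to $Gf$ we obtain $|Gf|\lesssim\Omega_\delta|f|+\rho^\delta N(f)$. As $X$ is compact, $\rho_i^\delta\rho_k^\delta\lesssim\omega_\delta(i,k)$. Thus $|Gf|\lesssim\Omega_\delta|f|$, and $G\in\W(F,E)$.
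\end{proof}

\section{Boundary value problems on stratified spaces}

\subsection{Classes of functions and operators}

Fix a weight for the interior, and finitely many weights and integers $\sigma_l$ for the boundary.

\begin{defn}
For $1<p<\infty$ and $s\in\R$, the space $\HH^s_p$ consists of the elements of
\[
H^s_{p,\loc}(X_\reg)\oplus\bigoplus_lB^{s-\sigma_l-1/p}_{pp,\loc}(\partial X_\reg)
\]
with finite norm $(\sum_i\mu_i|u|_{i,s,p}^p)^{1/p}$. Here $|u|_{i,s,p}$ is defined like $|u|_i$, using the Bessel potential and Besov norms. For $p=\infty$ we use the H\"older--Zygmund spaces $B_{\infty\infty}$ in all summands and take the supremum over $i$.
\end{defn}

For $s\in\mathbb N_0$ and $p<\infty$, the norm of the interior component is equivalent to
\[
\sum_{k\le s}\|w^{-1}\rho^k\nabla^ku\|_{L_p(\mu)} .
\]
These are Kondratiev's spaces, with one weight exponent for each dimension of strata. For conical points they are the spaces used in \cite{LS}. We write $\tilde\HH^s_p$ for the spaces belonging to a second choice of weights and integers.

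We use the classical calculus of Boutet de Monvel \cite{BdM,RS,Gr96}, with the orders of the entries shifted according to the $\sigma_l$. Differential boundary value problems are thus included without reduction of orders. For an operator $A$, let $A_{ik}$ denote $\varphi_iA\varphi_k$ written in the rescaled charts, each component being divided by the value of its weight at $x_k$ or $x_i$, respectively.

\begin{defn}\label{def:algebra}
Let $m\in\mathbb Z$ and $d\in\mathbb N_0$. The class $\BB^{m,d}(X)$ consists of the operators $A$ such that:

1) The $A_{ik}$ with $x_k\in10B_i$ form a bounded set of classical Boutet de Monvel operators of order $m$ and type $d$.

2) For some $\eps>0$, the remaining operators $A_{ik}/(\omega_\eps(i,k)\mu_k)$ form a bounded set of regularizing operators of type $d$.

3) Every limit operator of $A$ commutes with the translations along the spine.

We call $A$ \emph{regularizing} of type $d$ if 2) holds for all pairs $i,k$.
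\end{defn}

\begin{rem}\label{rem:examples}
Two blow-ups at the same points and scales differ, in the limit along a subsequence, by a filtration preserving isometry of wedges. Such an isometry conjugates translations into translations. So it suffices to check 3) for the blow-ups constructed in Lemma \ref{lem:blow}.

The condition holds for differential problems on polyhedra whose coefficients are smooth on the closed polyhedron and its closed faces, where an operator of order $k$ maps the weight $w$ to $w\rho^{-k}$. The limit operators are the principal parts with frozen coefficients. It holds in the same way for iterated edge operators with coefficients smooth up to the singular strata. For conical points it is void.
\end{rem}

We need the following facts about the local calculus. The first three hold uniformly for bounded sets of operators, provided in (B3) that the inverses of the symbols are bounded too.

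\begin{enumerate}\renewcommand{\labelenumi}{(B\arabic{enumi})}
\item If $A_j$ has order $m_j$ and type $d_j$, then $A_1A_2$ has order $m_1+m_2$ and type $\max\{m_2+d_1,d_2\}$.
\item An operator of order $m$ and type $d$ is continuous from the local version of $\HH^s_p$ to that of $\tilde\HH^{s-m}_p$ for $1<p\le\infty$ and $s>d-1+1/p$, see \cite{Gr90,Jo}.
\item Let $d=\max\{m,0\}$. Where its interior and boundary principal symbols are invertible, an operator of order $m$ and type $d$ has a parametrix of order $-m$ and type $d'=\max\{-m,0\}$.
\item Let $d=\max\{m,0\}$, $1<p<\infty$, and let $s\ge d$ be an integer. Suppose that $\|u\|\le C\|Bu\|+\|Ku\|$ in the spaces of (B2), with $K$ compact, for all $u$ supported in an open set $U$, and that the same holds for $B^t$. Then both principal symbols of $B$ are invertible over $U$.
\end{enumerate}
After a reduction of orders, (B4) is what the proof of \cite[Theorem 24]{LS} shows. That proof is local and uses the Fredholm property only through these two estimates. For $p=2$ see also \cite[Section 3.1.1]{RS}.

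By (B1), \eqref{eq:Omega} and the argument of Remark \ref{rem:limits}.1), the classes $\BB^{m,d}(X)$ compose according to (B1). By (B2) and Lemma \ref{lem:kernel}, every $A\in\BB^{m,d}(X)$ defines bounded operators
\begin{equation}\label{eq:map}
A:\HH^s_p\to\tilde\HH^{s-m}_p,\qquad1<p\le\infty,\quad s>d-1+1/p .
\end{equation}
From now on $d=\max\{m,0\}$ and $d'=\max\{-m,0\}$. We denote by $E$ and $F$ the Sobolev systems with $E^2=\HH^d_2$ and $F^2=\tilde\HH^{d'}_2$.

\begin{defn}
(Ellipticity) An operator $A\in\BB^{m,d}(X)$ is \emph{uniformly elliptic} if its interior and boundary principal symbols are invertible, and their inverses on the unit cospheres are bounded uniformly in the rescaled charts. It is \emph{elliptic} if, in addition, no limit operator of $A$ or $A^t$ has a nonzero bounded exponential null solution.
\end{defn}

For a differential problem, the null solutions of $\hat A$ in question are the functions $e^{iy\eta}v(t,z)$ on $\R^q\times C(Z)$ with $|v|\le Cw$.

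\subsection{The equivalence between ellipticity and the Fredholm property}

\begin{thm}\label{thm:equiv}
For $A\in\BB^{m,d}(X)$ the following are equivalent:
\begin{enumerate}\renewcommand{\labelenumi}{\roman{enumi})}
\item $A$ is elliptic.
\item The map \eqref{eq:map} is Fredholm for some $p<\infty$ and some integer $s\ge d$.
\item $A$ is uniformly elliptic, and \eqref{eq:map} is Fredholm for some pair $(s,p)$.
\item There is a $G\in\BB^{-m,d'}(X)$ such that $\Pi_0=1-GA$ and $\Pi_1=1-AG$ are regularizing projections of finite rank with $A\Pi_0=0$ and $\Pi_1A=0$.
\end{enumerate}
In this case \eqref{eq:map} is Fredholm for all pairs $(s,p)$, including $p=\infty$, and its kernel and index do not depend on $(s,p)$.
\end{thm}

\begin{proof}
Condition iv) implies ii) and the last assertion, because the kernel of \eqref{eq:map} is then the range of $\Pi_0$, and its range is the kernel of $\Pi_1$.

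ii) $\Rightarrow$ iii). Choose uniformly smooth cut-off functions $\psi_i$, equal to $1$ on $3B_i$ and supported in $4B_i$. Let $A_i$ be $\psi_iA\psi_i$ in the $i$-th rescaled chart, normalized by the weights. On functions supported in $2B_i$ the operator $(1-\psi_i)A$ is compact, and so is $(1-\psi_i)A^t$. The Fredholm property therefore gives the estimates of (B4) for $A_i$ on $2B_i$, with $C$ independent of $i$ and with $K$ depending on $i$.

Bounded sets of classical operators with fixed compact support are relatively compact in the symbol topology, by the Arzel\`a--Ascoli theorem. If $A$ were not uniformly elliptic, a sequence $A_{i_\nu}$ would thus converge to an operator $B$ whose principal symbols are not both invertible at some limit of points of $B_{i_\nu}$. By (B2) the convergence holds in operator norm. Once $C\|B-A_{i_\nu}\|<1/2$, the estimates pass to $B$ and $B^t$ near that point. This contradicts (B4).

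Next let $A$ be uniformly elliptic. Patching the parametrices from (B3), we obtain an operator $Q$ of order $-m$ and type $d'$ with properties 1) and 2) of Definition \ref{def:algebra} such that
\[
S_0=1-QA\qquad\text{and}\qquad S_1=1-AQ
\]
are regularizing of types $d$ and $d'$. We do not need property 3) for $Q$. By (B2), $A\in\W(E,F)$ is admissible with $\kappa=1/4$.

iii) $\Rightarrow$ i). Let $G_0$ be a Fredholm inverse of \eqref{eq:map}. The operator $S_0$ maps $E^p$ to $\HH^s_p$ and $\HH^s_p$ to $E^p$, and $S_1$ does the same for $F^p$ and $\tilde\HH^{s-m}_p$. So $G_1=Q+QS_1+S_0G_0S_1$ is bounded from $F^p$ to $E^p$. From $AS_0=S_1A$ we get
\[
AG_1=1+S_1(AG_0-1)S_1,\qquad G_1A=1+S_0(G_0A-1)S_0 .
\]
Hence $A:E^p\to F^p$ is Fredholm, and $A$ is elliptic by Theorem \ref{thm:abstract}.

i) $\Rightarrow$ iv). Let $G\in\W(F,E)$, $\Pi_0$ and $\Pi_1$ be as in Theorem \ref{thm:abstract}. Then
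\[
G=Q(1-\Pi_1)+S_0(1-\Pi_0)Q+S_0GS_1 .
\]
Write $S_1=\sum_{l\le d'}S_{1,l}\nabla^l$ with $S_{1,l}$ regularizing of type zero. For every $N$, the operator $S_0GS_{1,l}$ is almost diagonal from supported distributions of Sobolev order $-N$ to functions of order $N$, with an exponent independent of $N$. By Sobolev's embedding its kernel is smooth and satisfies the bounds of Definition \ref{def:algebra}.2). So $S_0GS_1$ is regularizing of type $d'$. As the $\alpha_k$ and $\beta_l$ are smooth with compact support, the same argument applies to $\Pi_0=S_0\Pi_0$ and $\Pi_1=\Pi_1S_1$. Thus $G-Q$ is regularizing of type $d'$, and $G$ has properties 1) and 2).

Given a blow-up along which $G$ converges, pass to a subsequence along which $A$ converges. The limits of $\Pi_0$ and $\Pi_1$ vanish, so $\hat G=\hat A^{-1}$. This operator commutes with the translations, which is property 3).
\end{proof}

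\begin{rem}\label{rem:sharp}
Condition 3) of Definition \ref{def:algebra} cannot be omitted. Let $X$ be the closed unit disc, $X_1$ the unit circle and $X_0=\emptyset$. Let $r$ be the Euclidean distance to a point $x_0\in X_1$. The operator $A=r\Delta r^{-1}$, with weights $\rho^{1/2}$ and $\rho^{-3/2}$, satisfies 1) and 2) and has uniformly invertible symbol. We claim that $A:\HH^2_p\to\tilde\HH^0_p$, $1<p<\infty$, is Fredholm if and only if $p\ne2$.

Indeed, refining the stratification by $X_0=\{x_0\}$ divides $\mu$ by $r$. The map $A$ becomes equivalent to $\Delta$ with the source weight $w=\rho^{1/2}r^{-1-1/p}$, and Theorem \ref{thm:equiv} applies. The transpose has the source weight $\rho^{1/2}r^{1/p}$. The tangent wedges are half-planes, with or without a marked boundary point. A harmonic function on a half-plane that is $O(\rho^{1/2})$ vanishes. One that is $O(\rho^{1/2}r^\gamma)$ is a series in $r^k\sin k\phi$, $k\in\mathbb Z\setminus\{0\}$, so a nonzero one exists precisely when $\gamma+\frac12\in\mathbb Z\setminus\{0\}$. For both weights this means $p=2$.
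\end{rem}

\subsection{Spectral invariance of boundary value problems on stratified spaces}

\begin{thm}\label{thm:main}
Let $X$ be a compact stratified space with boundary and $A\in\BB^{m,d}(X)$, $d=\max\{m,0\}$. Suppose that
\[
A:\HH^s_p\to\tilde\HH^{s-m}_p
\]
is invertible for one $p\in\,]1,\infty[$ and one integer $s\ge d$. Then $A^{-1}\in\BB^{-m,d'}(X)$, $d'=\max\{-m,0\}$. In particular, $A$ is invertible for all $1<p\le\infty$ and all real $s>d-1+1/p$. If $A$ is uniformly elliptic, invertibility for any one of these pairs $(s,p)$ suffices.
\end{thm}

\begin{proof}
Condition ii) or iii) of Theorem \ref{thm:equiv} holds, hence so does iv). Since $A$ is invertible, $A\Pi_0=0$ and $\Pi_1A=0$ force $\Pi_0=0$ and $\Pi_1=0$. Thus $A^{-1}=G$.
\end{proof}

Every isomorphism theorem for such a problem in weighted $L_2$-spaces therefore carries over to $L_p$ and H\"older spaces and gives a kernel estimate. We spell this out in one case.

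\begin{cor}\label{cor:poly}
Let $\mathcal O\subset\R^n$, $n\ge2$, be a domain that is the interior of a finite union of closed $n$-simplices. Let $P$ be a strongly elliptic system of order $2k$, with coefficients smooth on $\overline{\mathcal O}$, that is injective on $H^k_0(\mathcal O)$. Put $w=\rho^k(r_0\cdots r_{n-1})^{-1/2}$. Then the Dirichlet problem
\[
u\mapsto(Pu,\gamma_0u,\dots,\gamma_{k-1}u),
\]
where $\gamma_lu$ is the trace of the $l$-th normal derivative, is an isomorphism $\HH^s_p\to\tilde\HH^{s-2k}_p$ for all $1<p\le\infty$ and $s>2k-1+1/p$. The weights are $w$ for $u$, $w\rho^{-2k}$ for $Pu$ and $w\rho^{-l}$ for $\gamma_lu$. For some $\delta>0$ and $|x-x'|\ge\rho(x)/2$, the Green function satisfies
\[
|\partial_x^\alpha\partial_{x'}^\beta G(x,x')|\le C_{\alpha\beta}\,\rho(x)^{-|\alpha|}\rho(x')^{-|\beta|}\,w(x)\,w(x')\,\omega_\delta(x,x').
\]
\end{cor}

\begin{proof}
The problem belongs to $\BB^{2k,2k}(\overline{\mathcal O})$ by Remark \ref{rem:examples}. Since $w^{-2}d\mu=\rho^{-2k}dx$, the space $\HH^{2k}_2$ consists of the $u$ with $\rho^{|\alpha|-k}\partial^\alpha u\in L_2(\mathcal O)$ for $|\alpha|\le2k$. Cutting off near $\{\rho=0\}$ shows that such a $u$ lies in $H^k_0$ if its Dirichlet data vanish. This gives injectivity.

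For surjectivity, the boundary data can be lifted chart by chart, so we may assume they are zero. Hardy's inequality gives $H^k_0\subset\rho^kL_2$ and, by duality, $\rho^{-k}L_2\subset H^{-k}$. By G\aa rding's inequality, $P:H^k_0\to H^{-k}$ is bijective. So for $f\in\rho^{-k}L_2$ there is a weak solution $u\in\rho^kL_2$. Summing the local elliptic estimates over the Whitney balls yields $u\in\HH^{2k}_2$.

Now Theorem \ref{thm:main} applies. Property 2) of the inverse bounds its kernel by a constant times
\[
w(x)\,\omega_\delta(x,x')\,\frac{\rho(x')^{2k}}{w(x')\prod_jr_j(x')}=w(x)\,w(x')\,\omega_\delta(x,x'),
\]
with one factor $\rho^{-1}$ for each derivative.
\end{proof}

Finally, let $P$ be a square differential system of even order $m>0$ on $X$, and let $T=(T_l)$ be differential boundary operators of orders $m_l<m$. Assume that $(P,T)\in\BB^{m,m}(X)$ with source weight $w$ and target weights $w\rho^{-m}$ and $w\rho^{-m_l}$. Assume also that $(\lambda+P,T)$ is parameter-elliptic for $\operatorname{Re}\lambda\ge0$ in the sense of \cite{AV}, uniformly in the rescaled charts. Let $P_p$ be the realization of $P$ in $w\rho^{-m}L_p(\mu)$ with domain $\{u\in\HH^m_p:Tu=0\}$.

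\begin{cor}\label{cor:par}
Suppose that $-P_2$ generates an analytic semigroup. Then, for all $1<p<\infty$ and $0\le a\le m$, the part of $-P_p$ in $w\rho^{-a}L_p(\mu)$ generates an analytic semigroup and has maximal regularity on bounded time intervals.
\end{cor}

\begin{proof}
The product $X\times S^1$, with the filtration $(X\times S^1)_{j+1}=X_j\times S^1$, is a stratified space. Its measure is $d\mu\,d\zeta$, where $\zeta\in S^1$. For $|\alpha|\le\pi/2$ the problem $A_\alpha=(P+e^{i\alpha}D_\zeta^m,T)$ belongs to $\BB^{m,m}(X\times S^1)$. Parameter-ellipticity makes $T$ normal \cite[Lemma 1.5.7]{Gr96}, uniformly in the charts. So $T$ has a bounded right inverse, constructed chart by chart.

Let $\Lambda$ be the projection onto the Fourier modes $e^{ik\zeta}$ with $|k|\ge k_0$. For large $k_0$, the resolvent estimate for $P_2$ and Parseval's identity show that $A_\alpha$ is invertible on the range of $\Lambda$ when $p=2$ and $s=m$. On each remaining mode it is Fredholm, because the domain of $P_2$ is compactly embedded. By Theorem \ref{thm:equiv}, $A_\alpha$ has a generalized inverse $G\in\BB^{-m,0}(X\times S^1)$, and $\Lambda\Pi_0=0$, $\Pi_1\Lambda=0$. Hence $\Lambda G\Lambda$ inverts $A_\alpha$ on the range of $\Lambda$ for every $p$.

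Let $G_0$ be the interior entry of $G$. Since $D_\zeta$ is tangential to the boundary, $D_\zeta^mG_0$ and $G_0D_\zeta^m$ have order and type zero. They are bounded on the $L_p$-spaces with the weights $w\rho^{-m}$ and $w$, respectively. After multiplication by $\Lambda$ on both sides, both act as the Fourier multiplier
\[
k^m(e^{i\alpha}k^m+P_p)^{-1},\qquad|k|\ge k_0 .
\]
By interpolation, this multiplier is bounded on $L_p(S^1,w\rho^{-a}L_p(\mu))$. The values of a bounded $L_p$-multiplier form an $R$-bounded set \cite[Proposition 1.11]{AB}. By a Neumann series, $\lambda(\lambda+P_p)^{-1}$ is then $R$-bounded in $w\rho^{-a}L_p(\mu)$ on the union of the discs $|\lambda-e^{i\alpha}k^m|\le c_\alpha k^m$, for some $c_\alpha>0$. This union contains all large $\lambda$ in an open sector around $\arg\lambda=\alpha$. Finitely many such sectors cover $\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$. So a shift of the operator is $R$-sectorial of angle less than $\pi/2$, and this implies maximal regularity by the theorem of L.~Weis \cite[Theorem 4.2]{We}.
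\end{proof}

\end{document}
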